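\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\bu}{\mathbf u}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}

\begin{document}
\title[Transonic contact discontinuities in long nozzles]
{Shock-free transonic contact discontinuities for two-dimensional steady Euler flows in long and infinitely long nozzles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study steady nozzle flows in which a contact discontinuity separates a supersonic layer from a moving subsonic layer. In a uniform supersonic stream, a disturbance of size $\ep$ generally produces a shock within a distance of order $\ep^{-1}$. We show that the subsonic layer changes this. (1) Every flat transonic contact discontinuity that is not choked is structurally stable, for the full Euler system, over a length of order $\ep^{-2}$. (2) This length is optimal for the stability estimate, up to a power of $|\log\ep|$. (3) For almost every thickness of the supersonic layer, the infinitely long straight nozzle carries nontrivial periodic flows that are real analytic on both sides of the contact discontinuity and contain no shock.
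\end{abstract}
\maketitle

\section{Introduction}

This paper asks how far a supersonic stream can run along a subsonic stream without forming a shock. The gas obeys the two-dimensional steady full Euler system
\begin{equation}\label{euler}
\operatorname{div}(\rho\mathbf v)=0,\qquad
\operatorname{div}(\rho\mathbf v\otimes\mathbf v)+\nabla p=0,\qquad
\operatorname{div}(\rho B\mathbf v)=0 .
\end{equation}
Here $\mathbf v=(u,v)=q(\cos\theta,\sin\theta)$ is the velocity, $\rho$ is the density, $p=A(S)\rho^\gamma$ with $\gamma>1$ is the pressure, and $S$ is the entropy. The Bernoulli function and the Mach number are
\[
B=\frac{q^2}2+\frac{\gamma p}{(\gamma-1)\rho},\qquad M=\frac{q}{\sqrt{\gamma p/\rho}} .
\]
In a smooth flow $B$ and $S$ are constant on streamlines. A contact discontinuity is a streamline across which $p$ and $\theta$ are continuous while $B$ and $S$ may jump. It is transonic if $M>1$ on one side and $M<1$ on the other.

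Contact discontinuities bound jets and issue from the triple points of Mach reflections \cite{cf}. When both sides are subsonic there is a global theory in infinitely long nozzles; see \cite{bae,chwx} and the recent paper \cite{cdy}. When both sides are supersonic, stability is known in $BV$ above a wall \cite{czz} and for classical solutions in a finite nozzle \cite{hkwx1}. In the transonic case, a gas at rest on the subsonic side was treated in \cite{cky}, and the neighbourhood of a triple point in \cite{chen}.

The nozzle problem with a moving subsonic layer was first solved by Huang, Kuang, Wang and Xiang \cite{hkwx2}. They fix the length $L$ and assume that the supersonic Mach number exceeds $\sqrt{1+L^2/4}$. This means that a wave leaving the interface does not come back to it. They keep $L$ finite because singularities are expected to form in the supersonic layer. Indeed, without the subsonic layer, Lax's argument \cite{lax} gives a shock at a distance of order $\ep^{-1}$ behind a bump of size $\ep$; see also the appendix of \cite{hkwx1}. On the other hand, the linear theory of jets going back to Prandtl \cite{prandtl} predicts wave patterns that persist forever, also in a subsonic outer stream \cite{pai}. To our knowledge, neither the length over which the nonlinear transonic flow stays regular nor the existence of such patterns for the nonlinear equations was known.

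We address both questions. Theorem \ref{T1} gives stability for $L\le c\ep^{-2}$, with no relation between $L$ and the Mach number. The flow thus stays smooth through about $\ep^{-2}$ reflections, far beyond the usual shock distance. Theorem \ref{T2} shows that the exponent $2$ cannot be increased. Theorem \ref{T3} constructs global periodic flows without shocks.

The mechanism is a phase shift. The interface reflects a wave $e^{ikx}$ completely and multiplies it by $-e^{2i\vartheta(k)}$, where $\vartheta$ is odd, and is strictly concave with values in $(0,\pi/2)$ for $k>0$. Such a shift is familiar from linear theory \cite{tf}. We observe that its concavity rules out all three-wave resonances. At high frequency the reflection is a combination of the identity and the Hilbert transform, so the problem resembles the Burgers--Hilbert equation. For that equation the lifespan $\ep^{-2}$ was proved in \cite{hi,hitw}, following the normal form idea of \cite{shatah}, and we borrow from \cite{hitw} the idea of correcting the energy. Our problem, however, is not an evolution in $x$, and its energy is indefinite. We show that the solution is concentrated on a sum-free set of frequencies, cancel the top order terms by weights carried along the reflected characteristics, and recover positivity from an equipartition identity.

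The periodic flows lead to a small divisor problem. We take the characteristic coordinates as unknowns and use a Newton scheme with approximate inverses \cite{zehnder} and Alinhac's good unknown \cite{alinhac}. The reduction of the linearized operator is in the spirit of \cite{ipt}, and the use of products of two small divisors is due to Berti and Bolle \cite{bb}. Shock-free periodic waves produced by a different mechanism, reflection by entropy variations in unsteady one-dimensional flow, are studied in \cite{ty}.

Section 2 states the results and Section 3 passes to Lagrangian coordinates. Section 4 contains the linear theory and Section 5 the a priori estimate. The three theorems are proved in Sections 6, 7 and 8.

\section{Mathematical Problems and Main Results}

The \emph{background solution} $\underline U$ consists of two constant states $\underline U^{(i)}=(\underline u^{(i)},0,\underline p,\underline\rho^{(i)})$, $i={\rm e},{\rm h}$, with $\underline u^{(i)}>0$. The subsonic state fills $0<y<h_{\rm e}$ and the supersonic state fills $-h_{\rm h}<y<0$. Their Mach numbers are $M_{\rm e}<1<M_{\rm h}$. Put
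\begin{equation}\label{bdmu}
b=h_{\rm h}\sqrt{M_{\rm h}^2-1},\qquad d=h_{\rm e}\sqrt{1-M_{\rm e}^2},\qquad
\mu=\frac{M_{\rm h}^2\sqrt{1-M_{\rm e}^2}}{M_{\rm e}^2\sqrt{M_{\rm h}^2-1}} .
\end{equation}
We say that $\underline U$ is \emph{not choked} if $b\ne\mu d$, that is,
\begin{equation}\label{choke}
h_{\rm e}(M_{\rm e}^{-2}-1)+h_{\rm h}(M_{\rm h}^{-2}-1)\neq0 .
\end{equation}
Equality here is the compound choking condition of \cite{bhh}.

Let $U_0(y)=(u_0(y),0,\underline p,\rho_0(y))$ be a parallel flow close to $\underline U$ in each layer. For functions $g_\pm$ with $g_\pm(-\infty)=0$, consider the nozzle
\[
\Omega_L=\{x<L,\ -h_{\rm h}+g_-(x)<y<h_{\rm e}+g_+(x)\}.
\]

\noindent\textbf{Problem A.} Find a weak solution $U=(u,v,p,\rho)$ of \eqref{euler} in $\Omega_L$, with $u>0$, which is $C^1$ on each side of a contact discontinuity $y=g_{\rm cd}(x)$, is tangent to the walls, and tends to $U_0$ along each streamline as $x\to-\infty$.
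\smallskip

Fix an integer $N\ge3$. On a streamline we regard $\theta$ and $p$ as functions of $x$. With a small $\kappa>0$, fixed below, set
\begin{align*}
[\![g]\!]&=\sum_\pm\sum_{j\in\mathbb Z}(1+e^{-\kappa j})\|g_\pm'\|_{H^N(j-1,j)},\\
\|U\|_L&=\sup_{\rm streamlines}\ \sup_{x_0\le L}\ (1+e^{-\kappa x_0})\|(\theta,p-\underline p)\|_{H^N(x_0-1,x_0)} .
\end{align*}

\begin{theorem}[Stability]\label{T1}
Assume \eqref{choke}. There are positive constants $\kappa,\delta_0,\delta_1,\ep_0,c_0,C_0$, depending only on $\underline U$ and $N$, such that the following holds if $\|U_0-\underline U\|_{C^2}\le\delta_0$ in each layer.

{\rm(i)} If $[\![g]\!]\le\ep\le\ep_0$ and $0\le L\le c_0\ep^{-2}$, then Problem A has a solution, subsonic above the contact discontinuity and supersonic below it, with
\[
\|U\|_L+\|g_{\rm cd}\|_{C^N(-\infty,L)}\le C_0\ep .
\]

{\rm(ii)} For any $L\ge0$, two solutions $U,U'$ in the same nozzle with $\|U\|_L,\|U'\|_L\le\delta_1$ satisfy, on corresponding streamlines,
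\[
|U-U'|\le C_0(\|U\|_L+\|U'\|_L)\,e^{-\kappa(L-x)/2}.
\]
\end{theorem}

\begin{theorem}[Optimality]\label{T2}
Assume \eqref{choke}, and let $U_0=\underline U$ and $g_+=0$. There is $C_1$ such that for every small $\ep>0$ there is a wall $g_-$ with $[\![g]\!]\le\ep$ for which Problem A with $L=\ep^{-2}|\log\ep|^{C_1}$ has no solution satisfying $\|U\|_L\le\delta_1$.
\end{theorem}

\begin{theorem}[Global periodic flows]\label{T3}
Fix $\underline U^{(\rm e)}$, $\underline U^{(\rm h)}$ and $h_{\rm e}$. For almost every $h_{\rm h}>0$ and every positive root $k_0$ of
\begin{equation}\label{disp}
\tan kb=\mu\tanh kd ,
\end{equation}
there is a set $\mathcal E\subset(0,\infty)$ with $|\mathcal E\cap(0,r)|/r\to1$ as $r\to0$ and with the following property. For each $\ep\in\mathcal E$, system \eqref{euler} has a solution in $\mathbb R\times(-h_{\rm h},h_{\rm e})$, tangent to the walls, with a transonic contact discontinuity $y=g_{\rm cd}(x)$, such that:

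{\rm(i)} in each closed layer the flow is real analytic, has the values of $B$ and $S$ of the background state, and is within $O(\ep)$ of that state;

{\rm(ii)} the flow has period $2\pi/k$ in $x$, where $k=k_0+O(\ep^{1/2})$, and
\[
g_{\rm cd}=O(\ep),\qquad g_{\rm cd}'(x)=\ep\sin(k_0b)\sin kx+O(\ep^{3/2}),\qquad \sin (k_0b)\ne0 .
\]
Different values of $\ep$ give different flows.
\end{theorem}

\begin{remark}
Problem A is not the boundary value problem of \cite{hkwx2}. The incoming flow is given at $x=-\infty$, so there is no entrance corner, and we work at higher regularity. No exit condition is imposed; by (ii), any such condition can affect a small solution only near the exit. Theorem \ref{T2} shows that the $H^N$ bound fails. It does not assert that a shock has formed.
\end{remark}

\begin{remark}
Reflecting the flows of Theorem \ref{T3} in the lower wall gives plane supersonic jets between two subsonic streams that are exactly periodic and free of shocks.
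\end{remark}

\section{Mathematical Reformulation of Problem A}

\subsection{Lagrangian coordinates}
Let $d\eta=\rho u\,dy-\rho v\,dx$, with $\eta=0$ on the interface. Then $B$ and $S$ are functions of $\eta$ determined by $U_0$. Hence $\rho,q,M$ are known functions of $(p,\eta)$, with $q_p=-1/(\rho q)$ and $\rho_p=M^2/q^2$. As is standard (see \cite{hkwx2}), for $C^1$ flows with $u>0$ the rest of \eqref{euler} is equivalent to
\begin{equation}\label{lag}
\p_\eta\tan\theta=\p_x\frac1{\rho q\cos\theta},\qquad \p_\eta p=-\p_x(q\sin\theta).
\end{equation}
We relabel the streamlines by $s\in[-1,1]$. If $y$ is the upstream height of a streamline and $M_0(y)$ its upstream Mach number, let
\[
ds=\sqrt{M_0^2-1}\,dy/b\quad(-1<s<0),\qquad ds=\sqrt{1-M_0^2}\,dy/d\quad(0<s<1).
\]
This defines $b$ and $d$ for general $U_0$. Jumps across $s=0$ are written $[f]=f|_{0+}-f|_{0-}$.

\subsection{The problem for the Riemann invariants}
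For $s>0$ we put $\sqrt{M^2-1}=i\sqrt{1-M^2}$. In both layers define
\[
\Lambda=\frac{\sqrt{M^2-1}}{\rho q^2},\qquad
\lambda_\pm=\eta'(s)\frac{\pm\sqrt{M^2-1}\cos\theta-\sin\theta}{\rho q},\qquad D_\pm=\p_s+\lambda_\pm\p_x .
\]
Then \eqref{lag} reads $D_\pm\theta\pm\Lambda D_\pm p=0$. Set
\[
\Theta(p,s)=\int_{\underline p}^p\Lambda\,dp',\qquad z_\pm=\theta\pm\Theta,\qquad
e=\frac{\Theta_s}{2\Theta},\qquad \hat\mu=\frac{\Theta(p,0+)}{i\,\Theta(p,0-)} .
\]
In $\Theta_s$ and $\Lambda_s$ the derivative is taken at fixed $p$. The $z_\pm$ are real for $s<0$ and complex conjugate for $s>0$. We regard $\Lambda,\lambda_\pm,e$ as functions of $(z,s)$, and $\hat\mu$ as a function of $z|_{0-}$. They are smooth in $z$ near $0$, and $e=O(\delta_0)$ with all its $z$-derivatives. At $z=0$ we have $\lambda_\pm=\pm b$ for $s<0$ and $\lambda_\pm=\pm id$ for $s>0$. We put $\mu=\hat\mu(0)$. The numbers $b,d,\mu$ are within $O(\delta_0)$ of those in \eqref{bdmu}.
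\smallskip

\noindent\textbf{Problem B.} Find $z$ in $x<L$, tending to $0$ as $x\to-\infty$, such that
\begin{equation}\label{B}
\begin{cases}
D_\pm z_\pm\mp e\,(z_+-z_-)=0,& s\ne0,\\
z_++z_-=2\arctan g_\pm',& s=\pm1,\\
[z_++z_-]=0,\quad (z_+-z_-)|_{0+}-i\hat\mu\,(z_+-z_-)|_{0-}=0 .
\end{cases}
\end{equation}

The last line says $[\theta]=[p]=0$. A small solution of Problem B gives a solution of Problem A through
\begin{equation}\label{back}
y(x,s)=-h_{\rm h}+g_-(x)+\int_{-1}^s\frac{\eta'\,ds'}{\rho q\cos\theta},\qquad g_{\rm cd}(x)=y(x,0).
\end{equation}
Indeed $y_x=\tan\theta$ by \eqref{lag}, so that $y(x,1)=h_{\rm e}+g_+(x)$.

\section{The Solutions to the Linearized Problem}

Let $\LL[\tilde z]z$ be the list of the left sides of \eqref{B}, with $\lambda_\pm,e,\hat\mu$ evaluated at a given function $\tilde z$. For $z$, and for data $F$ with interior part $f$ and boundary parts $F_1,\dots,F_4$, put
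\begin{align*}
\|z\|_{\X^m}&=\sup_s\|z(\cdot,s)\|_{H^m(\mathbb R)}+\|z\|_{L^2(0,1;H^{m+1/2})},\\
\|F\|_{\Y^m}&=\|f\|_{L^2(-1,0;H^m)}+\|f\|_{L^2(0,1;H^{m-1/2})}+\textstyle\sum_i\|F_i\|_{H^m}.
\end{align*}
A subscript $\kappa$ denotes the weighted space, for example $\X^m_\kappa=e^{\kappa x}\X^m$. Let $\psi_j=\psi_0(\cdot-j)$ be a smooth partition of unity with $\operatorname{supp}\psi_0\subset(-1,1)$. The norms of $\ell^1\X^m$ and $\ell^\infty\X^m$ are $\sum_j\|\psi_jz\|_{\X^m}$ and $\sup_j\|\psi_jz\|_{\X^m}$, and likewise for $\Y^m$.

We write $D=-i\p_x$. Suppose that a symbol $\mathfrak m$, possibly operator valued, and its first two derivatives define bounded operators between two of the spaces $\X^m,\Y^m$. Commuting twice with $x$ gives $\|\psi_i\mathfrak m(D)\psi_j\|\le C\langle i-j\rangle^{-2}$. So $\mathfrak m(D)$ is also bounded between the corresponding $\ell^1$ and $\ell^\infty$ spaces.

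\subsection{The dispersion relation}
Let
\[
\vartheta(k)=\arctan(\mu\tanh kd),\quad \Phi(k)=kb-\vartheta(k),\quad
\Delta(k)=\sin kb-\mu\cos kb\tanh kd=\frac{\sin\Phi}{\cos\vartheta},
\]
and let $\Z$ be the set of nonzero real zeros of $\Delta$.

\begin{lemma}\label{Ldisp}
If $b\neq\mu d$, there is $c_*>0$, locally uniform in $(b,d,\mu)$, such that $|\Delta|+|\Delta'|\ge c_*$ on $\mathbb R$ and
\[
|k_1|\ge c_*,\qquad|\sin k_1b|\ge c_*,\qquad |k_1+k_2+k_3|\ge c_*\qquad\text{for all }k_1,k_2,k_3\in\Z .
\]
\end{lemma}

\begin{proof}
For $k>0$ we have $0<\vartheta<\pi/2$, and $\vartheta'=\mu d/(\cosh^2kd+\mu^2\sinh^2kd)$ decreases strictly to $0$. Thus $\Phi$ is strictly convex, $\Phi(0)=0$ and $\Phi>-\pi/2$. At a positive zero of $\Delta$ we have $\Phi=l\pi$ with $l\ge0$, hence $\Phi'>0$. Since $\Phi'\to b$ and $\Delta'(0)=b-\mu d$, the bound on $|\Delta|+|\Delta'|$ follows, and $k_*=\min_\Z|k|>0$. On $\Z$ we have $|\sin kb|=\sin\vartheta(|k|)\ge\sin\vartheta(k_*)$.

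For the last bound we may assume $k_1,k_2>0$, since $\Z=-\Z$. Modulo $\pi$,
\[
\Phi(k_1+k_2)\equiv\vartheta(k_1)+\vartheta(k_2)-\vartheta(k_1+k_2)\in[2\vartheta(k_*)-\vartheta(2k_*),\pi/2].
\]
The left endpoint is positive by concavity. As $\Phi$ is Lipschitz and $\Phi(-k_3)\equiv0$, the claim follows.
\end{proof}

Fix $\varrho\le\min\{c_*/12,\pi/(8d)\}$ so small that $|\sin kb|\ge c_*/2$ within distance $2\varrho$ of $\Z$, and
\begin{equation}\label{Delta}
|\Delta(k)|\ge c\min\{1,\operatorname{dist}(k,\Z\cup\{0\})\}\qquad\text{for }|\operatorname{Im}k|\le\varrho .
\end{equation}
Let $\chi$ be an even function with bounded derivatives, equal to $1$ within distance $\varrho$ of $\Z$ and supported within distance $2\varrho$. Any sum of three points of $\operatorname{supp}\chi$ has modulus at least $c_*/2$.

\subsection{Estimates for the linear problem}
In the subsonic layer, the Fourier transform of the principal part is
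\begin{equation}\label{ell}
\hat z_\pm'\mp kd\,\hat z_\pm=\hat f_\pm,\qquad (\hat z_++\hat z_-)(1)=G_1,\qquad(\hat z_+-\hat z_-)(0)=G_0 .
\end{equation}
Its determinant is a multiple of $\cosh kd$. Integrating each equation in its decaying direction, we get for $|\operatorname{Im}k|\le\pi/(4d)$ and $r=1,2$
\begin{equation}\label{ellest}
\sup|\hat z|+\langle k\rangle^{1/r}\|\hat z\|_{L^r}\le C\big(|G_0|+|G_1|+\langle k\rangle^{1/r-1}\|\hat f\|_{L^r}\big).
\end{equation}
If $\hat f=0$ and $G_1=0$, then $(\hat z_++\hat z_-)(0)=-G_0\tanh kd$.

Consider the \emph{principal problem}, in which $e=0$, $\hat\mu=\mu$, and $\lambda_\pm=\pm id$ for $s>0$. Up to terms determined by the data, the interface conditions become $z_-=-e^{2i\vartheta(D)}z_+$ at $s=0-$. Integration along the supersonic characteristics then reduces the problem to
\begin{equation}\label{red}
(I-\mathcal U\mathcal C)\,z_-|_{0-}=\text{data},\qquad \mathcal U=e^{2i\vartheta(D)},\qquad \mathcal Ch=h\circ\phi .
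\end{equation}
Here $\phi(x)$ is the point where the characteristic arriving at $(x,0)$ last left the interface. For $\lambda_\pm=\pm b$ we have $\mathcal C=\mathcal C_0=e^{-2ibD}$, and the symbol in \eqref{red} is $1-e^{-2i\Phi(k)}$.

\begin{lemma}\label{Lsharp}
If $\delta_0$ is small, then for compactly supported $z\in\X^N$,
\[
\|(1-\chi(D))\p_xz\|_{\ell^1\X^{N-2}}\le C\|\LL[0]z\|_{\ell^1\Y^{N-1}} .
\]
\end{lemma}

\begin{proof}
Let $\mathcal G(k)$ be the solution operator of the Fourier transform of $\LL[0]$. We measure it in the norms at frequency $k$ that correspond to $\Y^0$ and $\X^0$. If $e=0$, then $\|\mathcal G(k)\|\le C/|\Delta(k)|$ by \eqref{ellest} and \eqref{red}. The term with $e$ has norm $O(\delta_0)$. So $\mathcal G$ is holomorphic and bounded where $|\operatorname{Im}k|\le\varrho$ and $\operatorname{dist}(k,\Z\cup\{0\})\ge\varrho/2$.

By Rouch\'e's theorem, the determinant of the problem has exactly one zero in $|k|<\varrho$. This zero is $k=0$, because $z_\pm=\pm\Lambda(0,s)$ solves the homogeneous problem. Hence $k\mathcal G(k)$ is holomorphic in this disc, and it is bounded there by the maximum principle. By Cauchy's estimates, $k(1-\chi(k))\mathcal G(k)$ and its first two derivatives are $O(\langle k\rangle)$ on $\mathbb R$.
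\end{proof}

\begin{proposition}\label{Plin}
For each $\kappa\in(0,\varrho]$ there is $\delta_*>0$ such that the following holds if $\delta_0\le\delta_*$ and $\sup_{j,s}\|\psi_j\tilde z\|_{H^N}\le\delta_*$. For $0\le m\le N$ and $F\in\Y^m_\kappa$, the problem $\LL[\tilde z]z=F$ has a unique solution in $\X^0_\kappa$, and
\begin{equation}\label{lin}
\|z\|_{\X^m_\kappa}\le C\|F\|_{\Y^m_\kappa}.
\end{equation}
For $m\le1$ this remains true after adding zero order terms with coefficients $O(\delta_*)$ in $L^\infty_sW^{1,\infty}_x$. If $\tilde z$ vanishes for $x\ge L+1$, then also
\begin{equation}\label{tame}
\|z\|_{\X^{N+1}_\kappa}\le C\|F\|_{\Y^{N+1}_\kappa}+C\|\tilde z\|_{\X^{N+1}_\kappa}\sup_{x\le L+1}(|z|+|\p_xz|).
\end{equation}
\end{proposition}

\begin{proof}
Let $m\le1$. The difference between the problem and its principal problem has norm $O(\delta_*)$ from $\X^m_\kappa$ to $\Y^m_\kappa$. So it suffices to invert $I-\mathcal U\mathcal C$ on $H^m_\kappa$, where multipliers act on the line $\operatorname{Im}k=-\kappa$.

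Since $\phi=x-2b+O(\delta_*)$ in $W^{1,\infty}$, we have $\|\mathcal C\|\le e^{-2b\kappa}(1+C\delta_*)$. The modulus of $e^{2i\vartheta}$ tends to $1$ at both ends of the line. We split $\mathcal U=\mathcal U_{\rm lo}+\mathcal U_{\rm hi}$ by a sharp frequency cutoff so that $\|\mathcal U_{\rm hi}\|\le e^{b\kappa}$. As $\mathcal U_{\rm lo}\mathcal C_0\mathcal U_{\rm hi}=0$,
\[
I-\mathcal U\mathcal C=(I-\mathcal U_{\rm lo}\mathcal C_0)(I-\mathcal U_{\rm hi}\mathcal C)-\mathcal U_{\rm lo}(\mathcal C-\mathcal C_0).
\]
The first factor is invertible by \eqref{Delta}, and the second by a Neumann series. The operator $\mathcal C-\mathcal C_0$ is $O(\delta_*)$ from $H^m_\kappa$ to $H^{m-1}_\kappa$ (by duality if $m=0$). So the last term is $O(\delta_*)$, and $I-\mathcal U\mathcal C$ is invertible.

For higher $m$ we use induction. If $z\in\X^m_\kappa$, then $\p_x^mz$ solves the problem with the additional small zero order terms $m(\p_x\lambda_\pm)\p^m_xz_\pm$. The additional data are multiples of $\p_x^i\lambda_\pm\,\p_x^{m+1-i}z$ with $i\ge2$, and of $\p_x^ie\,\p_x^{m-i}z$ and $\p_x^i\hat\mu\,\p_x^{m-i}z$ with $i\ge1$. They lie in $\Y^1_\kappa$ when the coefficients have $m+1$ derivatives as assumed, and then $z\in\X^{m+1}_\kappa$. Their $\Y^0_\kappa$ norms are at most $C\delta_*\|z\|_{\X^m_\kappa}$ for $i\le N$, and can be absorbed. The terms with $i=m=N+1$ give the last term of \eqref{tame}.
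\end{proof}

\section{A Priori Estimates in a Long Nozzle}

Let $L\ge4$, and let $\zeta(x)$ be a smooth cutoff equal to $1$ for $x\le L$ and to $0$ for $x\ge L+1$. Let $F_g$ be the right side of \eqref{B}, with $[\![g]\!]\le\ep$. We consider, on the whole line,
\begin{equation}\label{NP}
\LL[\zeta z]z=t\,\zeta F_g,\qquad 0\le t\le1,
\end{equation}
and we put $\M(z)=\sup_je^{-2\kappa(j-L)_+}\|\psi_jz\|_{\X^N}$. No constant in this section depends on $L$.

\begin{proposition}\label{Papr}
Let $\kappa$ be small, and then let $\delta_0$ and $\delta\ge\ep$ be small. If $z\in\X^{N+1}_\kappa$ solves \eqref{NP} and $\M(z)\le\delta$, then
\[
\M(z)^2\le CK,\qquad K:=\ep\delta+\delta^3+\delta^4L .
\]
\end{proposition}

By \eqref{lin}, such a solution decays upstream:
\begin{equation}\label{decay}
\|\psi_jz\|_{\X^N}\le C\ep e^{\kappa j}.
\end{equation}

\subsection{The energies}
For $m\in\{1,N\}$ put $Z=\p_x^mz$ and $P_\pm=Z_\pm^2/\Lambda$, with all coefficients evaluated at $(\zeta z,s)$. Given real weights $\sigma_\pm$ that agree for $s>0$, define the real function
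\[
E_m(x)=\int_{-1}^1\big((1+\sigma_+)\lambda_+P_+-(1+\sigma_-)\lambda_-P_-\big)\,ds .
\]

\begin{lemma}\label{Len}
There are weights with $|\sigma_\pm|\le C\delta$, and $\sigma_\pm=0$ if $m=1$, such that $\int_j^{j+1}|E_m|\,dx\le CK$ for all $j$.
\end{lemma}

\begin{proof}
Let $|\psi|\le1$ be supported in $[j,j+1]$, and let $\varphi(x)=\int_x^\infty\psi$. We must bound $\int\psi E_m=\int\varphi E_m'$. Write $w=\p_xz$ and $n=N-1\ge2$. Choose cutoffs $\zeta_0$ and $\zeta_1$, supported in $(-1,L)$ and $(0,L-1)$, and equal to $1$ on $[0,L-1]$ and $[1,L-2]$, respectively.

\emph{Step 1. Frequency localization.} We have
\[
\LL[0](\zeta_0z)=\zeta_0(\LL[0]-\LL[z])z+[\LL[0],\zeta_0]z+t\zeta_0F_g ,
\]
and this is $O(\delta^2L+\delta)$ in $\ell^1\Y^{N-1}$. Put $w^\flat=\chi(D)\p_x(\zeta_0z)$. Lemma \ref{Lsharp} gives
\begin{equation}\label{flat}
\|w^\flat\|_{\ell^\infty\X^n}\le C\delta,\qquad \|\p_x(\zeta_0z)-w^\flat\|_{\ell^1\X^{n-1}}\le C(\delta+\delta^2L).
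\end{equation}

\emph{Step 2. Cubic terms with a derivative to spare.} Consider
\[
T=\iint\varphi\zeta_1\,c(z,s)\,\p_x^{i_1}f_1\,\p_x^{i_2}f_2\,\p_x^{i_3}f_3\,d\varpi(s)\,dx .
\]
Here $c$ is a bounded coefficient, smooth in $z$, and $\varpi$ is Lebesgue measure on a layer or evaluation on a boundary line. Each $f_l$ is a component of $w$, or of a function $\sigma^\flat$ with spectrum in $\operatorname{supp}\chi$ and $\sup_{j,s}\|\psi_j\sigma^\flat\|_{H^n}\le C\delta$. We claim that $|T|\le CK$ in two cases:
\begin{itemize}
\item[(a)] $i_1\le n$ and $i_2,i_3\le n-1$;
\item[(b)] $\varpi$ is Lebesgue measure on $(0,1)$, the first two factors are components of $\p^n_xw$, and the third is a component of $w$ or of $\p_x\sigma^\flat$.
\end{itemize}

Replacing $c(z,s)$ by $c(0,s)$ costs $C\delta^4L$. On a unit interval, the trilinear form remains bounded when any one factor $w$ is measured in $\X^{n-1}$ only. In case (a) this follows from the pairings $H^{-1}\times H^1\times H^1$ and $L^2\times L^2\times L^\infty$. In case (b) it follows from $H^{-1/2}\times H^{1/2}\times H^1$ and $L^2\times L^2\times L^\infty$. By \eqref{flat}, we may therefore replace each $w$ by $w^\flat$, one at a time, at the cost $C\delta^2(\delta+\delta^2L)$.

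What remains is $\int\varphi\zeta_1G\,dx$, where $G$ has spectrum in $|k|\ge c_*/2$ and $\sup_j\|G\|_{L^1(j,j+1)}\le C\delta^3$. Hence $G=\p_x(\mathcal K*G)$ with a fixed kernel $\mathcal K$ that is bounded and rapidly decreasing. Since $\|(\varphi\zeta_1)'\|_{L^1}\le C$, the integral is $O(\delta^3)$. This proves the claim.

\emph{Step 3. The energy identity.} For $x<L$, differentiation of $D_\pm z_\pm=\pm\Theta_s$ gives
\[
D_\pm w_\pm=\pm\frac{\Lambda_s}{2\Lambda}(w_+-w_-)-(\p_x\lambda_\pm)w_\pm .
\]
Let $Q$ denote sums of products of at least two factors $\p_x^iw$ with $i\le n-1$, with coefficients depending on $(z,s)$. For $m=N$ we obtain
\begin{equation}\label{top}
D_\pm Z_\pm=\pm\frac{\Lambda_s}{2\Lambda}(Z_+-Z_-)-N(\p_x\lambda_\pm)Z_\pm-(\nabla_z\lambda_\pm\cdot Z)w_\pm+Q .
\end{equation}
By \eqref{lag}, $D_\pm p$ is linear in $w$. Therefore
\begin{equation}\label{en}
\p_sP_\pm+\p_x(\lambda_\pm P_\pm)=-\frac{\Lambda_s}{\Lambda^2}Z_+Z_-+l_\pm(w)P_\pm+\tilde l_\pm(w)Z_+Z_-+Z_\pm Q ,
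\end{equation}
where $l_\pm,\tilde l_\pm$ are linear forms with coefficients depending on $(z,s)$. Since $Z_++Z_-=2\p_x^N\theta$ and $(Z_+-Z_-)/\Lambda=2\p_x^Np+Q$, we also have
\begin{equation}\label{jump}
[P_+-P_-]=(Z_++Z_-)Q .
\end{equation}
For $m=1$, \eqref{en} and \eqref{jump} hold with $Q=0$. For $x>L+1$ they hold with $l=\tilde l=Q=0$. On $[L,L+1]$ they hold in this last form up to errors $O(\delta^3)$ in $L^1$.

\emph{Step 4. The weights.} For $m=N$, let $l^0_\pm$ be $l_\pm$ at $z=0$, and solve
\[
(\p_s\pm b\,\p_x)\sigma^\flat_\pm=-l_\pm^0(w^\flat)\quad(-1<s<0),\qquad\sigma^\flat_+=\sigma^\flat_-\quad(s=-1,\ s=0).
\]
The determinant of this problem is a multiple of $\sin kb$, which is bounded away from zero on $\operatorname{supp}\chi$. So $\sigma^\flat$ has the properties required in Step 2. We extend it to $s>0$ independently of $s$ and put $\sigma_\pm=\zeta_1\sigma^\flat_\pm$.

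Multiply \eqref{en} by $\pm\varphi(1+\sigma_\pm)$, add the two equations, and integrate. The quadratic terms on the right cancel. The walls contribute $O(\ep\delta)$, because there $\sigma_+=\sigma_-$ and $Z_++Z_-$ is $O(\ep)$ in $\ell^1L^2$. All other terms vanish for $x>L+1$ and are at least cubic. By \eqref{decay}, we may insert the factor $\zeta_1$ and replace $\sigma$ by $\sigma^\flat$ at the cost $C\delta^3$. Terms of degree at least four contribute $O(\delta^4L)$.

For $m=1$ all remaining terms are of type (a). For $m=N$, the terms containing $Q$ are of type (a) and the other subsonic terms are of type (b). Two kinds of terms are left in the supersonic layer.

The first is $(D_\pm\sigma^\flat_\pm+l_\pm(w))P_\pm$. The bracket equals $l^0_\pm(w-w^\flat)+O(\delta^2)$, so this term contributes $O(K)$ by \eqref{flat}.

The second is $fZ_+Z_-$, with $f$ linear in $(w,\sigma^\flat)$. Put $Y=\p_x^{n-1}w$. Then
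\begin{equation}\label{null}
(\lambda_+-\lambda_-)Z_+Z_-=\p_s(Z_+Y_-)-\p_x(Y_-\p_sY_+)-Z_+D_-Y_-+Z_-D_+Y_+ .
\end{equation}
We integrate by parts and use the equations to eliminate the $s$-derivatives of $w$, $Y$ and $\sigma^\flat$. The functions $D_\pm Y_\pm$ and $\nabla f$ contain derivatives of $w$ and $\sigma^\flat$ of order at most $n-1$. So we obtain terms of type (a), terms of degree at least four, and terms containing $(\varphi\zeta_1)'$. The last are $O(\delta^3)$.
\end{proof}

\subsection{Positivity}
The energies are indefinite in the subsonic layer. We first bound a weak norm.

\begin{lemma}\label{Llow}
If $\kappa$ is small, then $\sup_s\|\psi_jz(\cdot,s)\|_{H^{-1}}\le C(1+(j-L)_+)\sqrt K$.
\end{lemma}

\begin{proof}
Let $\Lambda_0$ and $\lambda_0$ be the values of $\Lambda$ and $\lambda_+$ at $z=0$. Put
\[
\theta=\frac{z_++z_-}2,\qquad\Pi=\frac{z_+-z_-}{2\Lambda_0},\qquad a_0=-\lambda_0\Lambda_0,\qquad a_1=\frac{\lambda_0}{\Lambda_0}>0 .
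\]
These are real, and \eqref{NP} gives
\begin{equation}\label{tp}
\theta_s=a_0\Pi_x+R,\qquad\Pi_s=-a_1\theta_x+R,\qquad[\theta]=0,\qquad[\Pi]=R .
\end{equation}
Here $|R|+|R_x|\le C\delta^2$, and $R=0$ for $x>L+1$. By \eqref{choke},
\begin{equation}\label{mean}
\int_{-1}^1a_0\,ds=\frac1{\gamma\underline p}\int(M_0^{-2}-1)\,dy\ne0 .
\end{equation}

Let $I$ be an interval of length $2$, let $\|\psi\|_{H^1_0(I)}\le1$, and write $\langle f\rangle=\int\psi f\,dx$. Put $A_I=\|\theta_x\|_{L^2(I\times(-1,1))}+\ep+\delta^2$. By \eqref{tp}, $\langle\Pi_x\rangle$ is independent of $s$ up to $O(A_I)$. Integrating the first equation from wall to wall gives $\int a_0\langle\Pi_x\rangle ds=O(\ep+\delta^2)$. With \eqref{mean} we conclude that
\begin{equation}\label{loc}
\sup_s\big(|\langle\Pi_x\rangle|+|\langle\theta\rangle|\big)\le CA_I,\qquad\text{and hence}\qquad\|\theta\|_{L^2(I\times(-1,1))}\le CA_I .
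\end{equation}
These constants do not depend on $\kappa$.

Next, $E_1=2\int(a_1\theta_x^2-a_0\Pi_x^2)\,ds+O(\delta^3)$. Also $\p_s(\theta\Pi_x)=a_0\Pi_x^2-a_1\theta\theta_{xx}+O(\delta^3)$. Integrating the second identity in $s$ and combining it with the first, we get
\[
4\int a_1\theta_x^2\,ds=E_1+\p_x^2\int a_1\theta^2\,ds+O(\ep\delta+\delta^3).
\]
Multiply by $\varphi=\operatorname{sech}(3\kappa(x-x_0))$ and integrate, which is allowed because $z\in\X^N_\kappa$. Lemma \ref{Len} and \eqref{loc} give
\[
\iint\varphi\,\theta_x^2\le C\kappa^2\iint\varphi\,\theta_x^2+C_\kappa K .
\]
We now fix $\kappa\le\varrho$ with $C\kappa^2\le1/2$. Then $A_I\le C\sqrt K$ for all $I$.

It remains to bound $\langle\Pi\rangle$, which by \eqref{tp} is independent of $s$ up to $O(\sqrt K)$. For $x\le L$, integrating the first equation of \eqref{lag} over the part of the nozzle upstream of $x$ gives $\int a_0\Pi\,ds=O(\ep+\delta^2)$. So $|\langle\Pi\rangle|\le C\sqrt K$ if $I\subset(-\infty,L)$. By \eqref{loc}, each unit translation of $\psi$ changes $\langle\Pi\rangle$ by $O(\sqrt K)$.
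\end{proof}

\begin{proof}[Proof of Proposition \ref{Papr}]
Let $I_j=(j-1,j+1)$. Applying \eqref{lin} to $\psi_jz$ gives
\[
\|\psi_jz\|_{\X^N}\le C\|z\|_{L^2(-1,1;H^N(I_j))}+C\ep .
\]
The integrand of $E_N$ is at least $c|\p_x^Nz|^2$ for $s<0$. So by Lemma \ref{Len},
\[
\|\psi_jz\|_{\X^N}\le C\sqrt K+C\|z\|_{L^2(0,1;H^N(I_j))}+C\|z\|_{L^2(-1,0;H^{N-1}(I_j))} .
\]
Both norms on the right are weaker than the $\X^N$ norm by at least half a derivative. Interpolation with Lemma \ref{Llow} gives $\M(z)\le\frac12\M(z)+C\sqrt K$.
\end{proof}

\section{Existence and Uniqueness for Problem A}

\begin{proof}[Proof of Theorem \ref{T1}]
(i) We may assume $L\ge4$. We may also assume that $g_\pm$ are smooth, since the bounds below pass to the limit under mollification. Let $\delta=A\ep$. We choose $A$ large, and then $\ep_0$ and $c_0$ small, so that the constant in Proposition \ref{Papr} satisfies
\[
CK=C\delta^2(A^{-1}+\delta+\delta^2L)<\delta^2 .
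\]

Consider the real Banach space with norm $\M$ of functions that are continuous on each closed layer and satisfy the reality conditions of Section 3. Let $\mathcal S$ be its closed convex subset
\[
\mathcal S=\{\M(\tilde z)\le\delta,\ \|\tilde z\|_{\X^{N+1}_\kappa}\le R\}.
\]
For $\tilde z\in\mathcal S$, solve $\LL[\zeta\tilde z]z=\zeta F_g$ by Proposition \ref{Plin}. By uniqueness, $z$ satisfies the reality conditions. Put
\[
\mathcal T\tilde z=tz,\qquad t=\min\{1,\delta/\M(z)\} .
\]
By \eqref{tame}, $\|tz\|_{\X^{N+1}_\kappa}\le C\|\zeta F_g\|_{\Y^{N+1}_\kappa}+CR\delta\le R$ if $R$ is large. So $\mathcal T$ maps $\mathcal S$ into itself.

The functions $z$ are bounded in $\X^{N+1}_\kappa$, and the equations bound $\p_sz$. Thus they form a precompact set for the norm $\M$. Together with uniqueness for the linear problem, this also gives the continuity of $\mathcal T$. By Schauder's theorem, $\mathcal T$ has a fixed point $\tilde z$, and by linearity $\tilde z$ solves \eqref{NP}. If $t<1$, then $\M(\tilde z)=\delta$, contrary to Proposition \ref{Papr}. Hence $t=1$, and $\tilde z$ solves Problem B in $x<L$. The estimates follow from $\M(\tilde z)\le A\ep$, \eqref{decay} and \eqref{back}.

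(ii) The difference $z-z'$ solves the homogeneous problem for $\LL[z]$, with additional zero order terms of size $O(\delta_1)$ in $L^\infty_sW^{1,\infty}_x$. Cut off the coefficients in $[L-1,L]$ and the difference in $[L-2,L-1]$. The resulting function lies in $\X^1_{\kappa/2}$, and its data are supported in $[L-2,L-1]$. Now apply \eqref{lin} with $m=1$ and weight $\kappa/2$.
\end{proof}

\section{Optimality of the Length}

In this section $U_0=\underline U$ and $g_+=0$, so $e=0$. In the supersonic layer,
\[
\lambda_\pm=\pm\ell\cos\theta-\tau\sin\theta,\qquad\tau=\frac{\eta'}{\rho q},\qquad\ell=\tau\sqrt{M^2-1}.
\]
As functions of $\Theta=(z_+-z_-)/2$, these satisfy $\tau'=-\ell$ and $\ell'<0$; the inequality holds because $M$ decreases with $p$. Therefore
\begin{equation}\label{gam}
\lambda_\pm=\pm b+\gamma_1z_\pm+\gamma_2z_\mp+O(|z|^2),\qquad\gamma_1=\tfrac12(\ell'-\tau)<0,\quad\gamma_1-\gamma_2=\ell'<0 .
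\end{equation}
A direct computation also gives, with the same function $\mathfrak h$ for both signs,
\begin{equation}\label{lax}
\frac{\p_{z_\mp}\lambda_\pm}{\lambda_\pm-\lambda_\mp}=\p_{z_\mp}\mathfrak h,\qquad\mathfrak h=\log\cos\theta+\int_0^\Theta\frac{\tau+\ell'}{2\ell}\,d\Theta' .
\end{equation}

\subsection{A flow with focusing characteristics}
We use two waves whose beat has the period $2b$ of a round trip of a characteristic.

\begin{proposition}\label{Pfoc}
There is $C_2$ such that the following holds for small $a>0$ and $L=C_2a^{-2}$. There are a wall $g^0_-$ and a solution $z^0$ of Problem B with $[\![g^0]\!]+\|U^0\|_L\le a|\log a|^C$, and an interval $I$ of length $b/4$ on the lower wall near $x=L/4$, with this property. For every $z$ with $|z-z^0|+|\p_x(z-z^0)|\le a^3$ in $x\le L/2$, the map that follows the reflected characteristics of $z$ from $I$ through $\lfloor L/(10b)\rfloor$ round trips has derivative at most $a$.
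\end{proposition}

\begin{proof}
\emph{Step 1. An approximate solution.} Choose $k\in\Z$ with $0\le k-d^{-1}\log(1/a)\le C$, and let $k'=k+\pi/b$. Then $\Delta(k')=O(e^{-2kd})=O(a^2)$. Put $H=\cos kx+\cos k'x$ and $x_\pm=x\mp b(s+1)$. Let $z^1_\pm=\pm H(x_\pm)$ for $s<0$. For $s>0$, let $z^1$ solve the linear equations with the pressure condition and the upper wall condition; there $z^1=O(e^{-kds})$. The angle condition holds up to $O(a^2)$.

The quadratic terms generated by $z^1$ have frequencies $0$, $\pm\pi/b$, $\pm2k$, $\pm(k+k')$ and $\pm2k'$. At the nonzero ones $|\Delta|\ge c$: indeed $\Delta(\pi/b)=\mu\tanh(\pi d/b)$, and at $2k$, $k+k'$ and $2k'$ we have $\Phi\to\arctan\mu$ modulo $\pi$ as $a\to0$. At frequency $0$, the symmetry $z_-(x)=-z_+(-x)$ allows a solution with $z_-=-z_+$, which contains a free constant pressure. So there is a trigonometric polynomial $z^2$ such that $z^{\rm app}=az^1+a^2z^2$ solves \eqref{B} with straight walls up to $O(a^3k^C)$. Here and in Step 2, bounds hold with any fixed number of derivatives.

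The components of $z^2$ with frequency $\pm\pi/b$ are $O(1)$. To see this, look at their sources. The term $\frac12\gamma_1\p_x(z^1_\pm)^2$ and the interface terms are $O(1)$ at this frequency. The term $\gamma_2z^1_\mp\p_xz^1_\pm$ is $O(k)$, but oscillates in $s$ with frequency at least $2kb$. The subsonic source is $O(ke^{-2kds})$, so it is $O(1)$ in $L^1$.

\emph{Step 2. An exact solution.} Prescribe a small function $\Theta|_{0-}$. The subsonic problem with this interface pressure is solved by contraction in $\ell^\infty\X^m$, using \eqref{ellest}. The supersonic equations are then solved as a Cauchy problem from $s=0$ to $s=-1$. The value of $\theta$ at $s=-1$ defines the lower wall.

If we take $\Theta|_{0-}$ from $z^{\rm app}$, the solution is $z^{\rm app}+O(a^3k^C)$, by the stability of these two problems. Now multiply this datum by a cutoff equal to $0$ for $x\le0$ and to $1$ for $x\ge1$, and call the solution $z^0$. Since \eqref{ellest} holds for $|\operatorname{Im}k|\le2\kappa$ and the Cauchy problem has finite speed of propagation,
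\[
z^0=O(ak^Ce^{2\kappa x})\ \ (x\le0),\qquad z^0=z^{\rm app}+O(a^3k^C+ak^Ce^{-2\kappa x})\ \ (x\ge0).
\]
After cutting off the wall angle beyond $L$, we have $[\![g^0]\!]\le Ck^C(a+a^3L)$.

\emph{Step 3. The characteristics.} Write $\lambda_\pm(z^{\rm app})=\pm b+a\lambda^1_\pm+a^2\lambda^2_\pm+\cdots$. We look for labels $\Xi_\pm=x\mp bs+a\xi^1_\pm+a^2\xi^2_\pm$ that are constant on characteristics up to $O(a^3k^C)$. This requires
\[
(\p_s\pm b\p_x)\xi^1_\pm=-\lambda^1_\pm,\qquad(\p_s\pm b\p_x)\xi^2_\pm=-f_\pm,\qquad f_\pm=\lambda_\pm^2+\lambda^1_\pm\p_x\xi^1_\pm .
\]
We impose $\xi^i_+=\xi^i_-$ at $s=-1$. We can also impose it at $s=0$, except at the frequencies $0$ and $\pm\pi/b$, because $|\sin kb|$ and $|\sin2kb|$ are bounded below. Thus $\Xi_+-\Xi_-=2b$ on the wall, and $\Xi_+-\Xi_-=a^2\Omega(x)$ on the interface. Here $\Omega$ is the part with frequencies $0,\pm\pi/b$ of
\[
\int_{-1}^0\big(f_-(x-bs,s)-f_+(x+bs,s)\big)\,ds .
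\]

By \eqref{gam}, $\xi^1_\pm=\xi_0(x_\pm)\mp\gamma_1(s+1)H(x_\pm)$ up to terms with coefficients $O(1/k)$. The condition at $s=0$ gives $\xi_0'=-\gamma_1k\cot(kb)H+O(1)$. In $f_\pm$, the term $HH'$ is $O(1)$ at frequency $\pm\pi/b$. Products of a function of $x_+$ with a function of $x_-$ oscillate in $s$ and contribute $O(1)$ to $\Omega$. By Step 1, so does $\lambda^2_\pm$ at frequency $\pm\pi/b$. The main term of $f_\pm$ is therefore $\mp\gamma_1^2k\cot(kb)H(x_\pm)^2$, and the low frequency part of $H^2$ is $1+\cos(\pi x/b)$. Since $\gamma_1\ne\gamma_2$, we can choose the free constant in $z^2$ so that $\Omega$ has mean zero. Then
\[
\Omega=-2\gamma_1^2k\cot(kb)\cos(\pi x/b)+O(1)=\Omega_1\sin\big(\pi(x-x_*)/b\big),\qquad\Omega_1\ge ck ,
\]
because $\cot kb\to1/\mu$.

Hence, for $z$ as in the statement and $L/5\le x\le L/2$, one round trip changes the label $\Xi_-=y$ into
\[
y+2b-a^2\Omega(y)+O(a^3k^C),
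\]
with the error bounded in $C^1$. This map sends each interval $|y-x_*-2bj|\le b/4$ into the next one, with derivative at most $1-ca^2k$. Choose $I$ with labels in one of these intervals. The derivative after $\lfloor L/(10b)\rfloor$ round trips is at most $Ce^{-cC_2k}$, which is less than $a$ if $C_2$ is large.
\end{proof}

\subsection{Amplification of a short wave}
\begin{proof}[Proof of Theorem \ref{T2}]
Apply Proposition \ref{Pfoc} with $a=\ep|\log\ep|^{-C-1}$. It suffices to treat $L=C_2a^{-2}$. Let $\psi$ be a bump function of fixed shape supported in the interior of $I$. Add $c\ep\nu^{-N}\psi(x)\cos\nu x$ to the angle of the wall $g^0_-$. For a small fixed $c$ and all $\nu\ge1$, the new wall has $[\![g]\!]\le\ep$. Suppose that for every $\nu$ there is a solution $z^\nu$ with $\|U^\nu\|_L\le\delta_1$.

Along a subsequence $\nu\to\infty$, the $z^\nu$ converge locally uniformly, with $N-1$ derivatives in $x$, to a solution $z$ for the wall $g^0_-$. By Theorem \ref{T1}(ii) and interpolation, $z$ satisfies the hypothesis of Proposition \ref{Pfoc}. Put $Z^\nu=\p_x^Nz^\nu$, $Z=\p_x^Nz$ and $w=\p_xz$. By \eqref{top} we may assume that, for every $s\in[-1,0]$, the functions $(Z^\nu_\pm-Z_\pm)^2$ converge weakly to measures $m_\pm(s)$ in $x$.

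Multiply \eqref{top} by $2Z^\nu_\pm$, pass to the limit, and subtract the same identity for $z$. The terms $Q$ converge uniformly, and the terms with $Z^\nu_+Z^\nu_-$ converge weakly by \eqref{null}. We obtain
\[
\p_sm_\pm+\p_x(\lambda_\pm m_\pm)=-\big((2N-1)\p_x\lambda_\pm+2w_\pm\p_{z_\pm}\lambda_\pm\big)m_\pm
=\big(2D_\pm\mathfrak h-(2N+1)\p_x\lambda_\pm\big)m_\pm ,
\]
where the second equality uses \eqref{lax}. So transport along the characteristics by a map $\phi$ multiplies mass by
\begin{equation}\label{amp}
(\phi')^{-2N-1}\exp(2\mathfrak h\circ\phi-2\mathfrak h).
\end{equation}

Proposition \ref{Plin}, applied to cutoffs of $z^\nu$, shows that $z^\nu$ is locally bounded in $\X^N$. Hence $Z^\nu\to Z$ strongly in $L^2_{\rm loc}$ in the subsonic layer. Integrating \eqref{en} over that layer and using \eqref{jump}, we get $m_+=m_-$ on the interface. On the wall, $m_+=m_-$ outside $\operatorname{supp}\psi$. Thus \eqref{amp} also holds across these reflections.

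Follow the characteristics upstream from $I$ through $j$ round trips. The mass found there is at least $c(1+C\delta_1)^{-j}m_-(-1)(I)$. By the upstream decay it is at most $C_Le^{-2\kappa bj}$. Having fixed $\delta_1$ small enough, we conclude that $m_-(-1)=0$ on $I$. The wall condition then gives $m_+(-1)=2c^2\ep^2\psi^2dx$ on $I$.

Now follow $I$ downstream. By Proposition \ref{Pfoc} and \eqref{amp}, we find mass at least $c'\ep^2a^{-2N-1}$ on an interval of length less than $1$. This is large when $\ep$ is small, whereas $\|U^\nu\|_L\le\delta_1$ bounds it by $C\delta_1^2$. So for some $\nu$ no such solution exists.
\end{proof}

\section{Periodic Flows in the Infinitely Long Nozzle}

Again $e=0$, and now both walls are straight. Condition \eqref{choke} is not needed. Fix an integer $l\ge0$ and an interval $I=[k_1,k_2]$ with $0<k_1<k_2<\frac32k_1$. We use the root $k_0\in I$ as the parameter, so that
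\[
b=b(k_0)=(l\pi+\vartheta(k_0))/k_0 .
\]
By the proof of Lemma \ref{Ldisp}, $\Delta'(k_0)\ne0$ and $db/dk_0=-\Phi'(k_0)/k_0<0$. Countably many pairs $(l,I)$ cover all cases. So it suffices to prove Theorem \ref{T3} for almost every $k_0\in I$.

For $2\pi$-periodic $f=\sum f_ne^{int}$, put $|f|_{\sigma,q}=\sum e^{\sigma|n|}\langle n\rangle^q|f_n|$, where $\frac12\le\sigma\le1$. For a function on a layer, $|f_n|$ is replaced by its supremum across the layer. We consider families indexed by a metric space on which $k_0$ is $1$-Lipschitz, usually a subset of $I$. For these, $\|f\|_{\sigma,q}$ is the supremum of $|f|_{\sigma,q}$ plus the Lipschitz constant in $|\cdot|_{\sigma,q-1}$.

No operation in Sections 8.1 and 8.2 decreases $\sigma$, and each loses a bounded number of derivatives. We fix an integer $S$ much larger than the total loss. Put
\[
\nu=\ep^{1/100},\qquad\varepsilon_1=\ep^{1/2}\nu^{-2}.
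\]

\subsection{The problem in characteristic coordinates}
Put $z=\ep V$, $X=kx$ and $a_\pm=k\lambda_\pm(\ep V)$. The unknown is $\bu=(H,\xi,k,\alpha)$, where $H$ is a real even function, $\xi$ is a real odd function, and $k,\alpha\in\mathbb R$. We call $\bu$ \emph{admissible} if
\[
\|\bu-\bu_0\|_{\sigma,S}\le2\ep^{1/2},\qquad\bu_0=(\cos t,0,k_0,k_0b).
\]

The supersonic layer is parametrized by $(t,r)$ with $-1\le r\le0$. With $\mathsf D_\pm=\p_r\pm\alpha\p_t$, define $V$, $X$ and $s$ by
\begin{equation}\label{char}
V_\pm=\pm H(t\mp\alpha(r+1)),\qquad\mathsf D_\pm X=a_\pm\mathsf D_\pm s,\qquad(X,s)|_{r=-1}=(t+\xi(t),-1).
\end{equation}
For $G_\pm=X-a_\pm s$ this is the linear system $\mathsf D_\pm G_\pm=(\mathsf D_\pm a_\pm)(G_+-G_-)/(a_+-a_-)$. It has constant speeds and is solved by Volterra iteration. At $\ep=0$ and $\bu=\bu_0$ the solution is $(X,s)=(t,r)$.

In the subsonic layer we use the coordinates $(t,s)$ with $X=X(t,0)$, and solve
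\begin{equation}\label{sub}
\p_sV_\pm+\frac{a_\pm}{X_t}\p_tV_\pm=0,\quad(V_++V_-)|_{s=1}=0,\quad(V_+-V_-)|_{s=0+}=i\hat\mu\,(V_+-V_-)|_{r=0}.
\end{equation}
This is done by contraction, using \eqref{ellest} in $L^1$ for each Fourier mode. Both constructions preserve the reality conditions and the symmetry $V_-(t)=-V_+(-t)$. Let
\[
\F(\bu)=\Big(s|_{r=0},\ \ -\tfrac12[V_++V_-],\ \ \frac1\pi\int_{r=-1}H\cos X\,dX-1\Big),
\]
where the jump compares $s=0+$ with $r=0$ at the same $t$, and the integral is over one period. The first component is even and the second is odd.

If $\F(\bu)=0$, then $(t,r)\mapsto(X,s)$ is a diffeomorphism of the strip close to the identity, and $z=\ep V$ is a periodic solution of \eqref{B} with $g_\pm=0$.

The constructions are analytic in $(H,\xi,k,b,\ep)$. Each derivative in $\alpha$ or $r$ costs one derivative in $t$. Since $\Delta(k_0)=0$, we have $\F(\bu_0)=0$ at $\ep=0$. Hence, for admissible $\bu$ and $\bu+\dot\bu$,
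\begin{equation}\label{quad}
\|\F(\bu_0)\|_{1,1}\le C\ep,\qquad\|\F(\bu+\dot\bu)-\F(\bu)-\F'(\bu)\dot\bu\|_{\sigma,1}\le C\|\dot\bu\|^2_{\sigma,S}.
\end{equation}

\subsection{The linearized problem}
The equations linearized at fixed $(X,s)$ are
\begin{equation}\label{Z}
\p_sZ_\pm+a_\pm\p_XZ_\pm+\dot a_\pm\p_XV_\pm=0,\qquad\dot a_\pm=\dot k\lambda_\pm+\ep k\nabla\lambda_\pm\cdot Z .
\end{equation}
We write them in the coordinates above and impose
\begin{equation}\label{Zbc}
Z_\pm|_{r=-1}=\pm h,\qquad(Z_++Z_-)|_{s=1}=0,\qquad(Z_+-Z_-)|_{s=0+}=i\mu_*(Z_+-Z_-)|_{r=0}+f_* .
\end{equation}
Here $\mu_*(t)=\mu+O(\ep)$ is the real even coefficient of the linearized pressure condition. For $\dot k=0$ the equations have the form
\[
\mathsf D_\pm Z_\pm=(\mathsf eZ)_\pm\quad(r<0),\qquad\p_sZ_\pm\pm ikd(1+\mathsf l_\pm)\p_tZ_\pm=(\mathsf eZ)_\pm\quad(s>0),
\]
with a matrix $\mathsf e=O(\ep)$ and $\mathsf l_\pm=O(\ep^{1/2})$. For $\dot k=0$ and $f_*=0$, put $\mathcal Lh=-\frac12[Z_++Z_-]$. This operator is real and maps even functions to odd ones. If $\mathsf e$, $\mathsf l$ and $\mu_*-\mu$ vanish, then $\mathcal L\cos nt=\Delta_n\sin nt$, where
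\[
\Delta_n=\sin n\alpha-\mu\cos n\alpha\tanh nkd=\frac{\sin(n\alpha-\vartheta(nk))}{\cos\vartheta(nk)} .
\]
Let $W(j)=e^{\sigma|j|}\langle j\rangle^q$, where $q$ is a fixed large integer, small compared with $S$.

\begin{lemma}\label{Lred}
Let $\bu$ be admissible and assume
\begin{equation}\label{D1}
|\sin n\alpha|\ge\nu n^{-3/2}\qquad(n\ge1).
\end{equation}
Then there are a real number $\beta$, even functions $\mathsf E_m$, and a basis $\mathsf O_n$ of the odd functions, which differ from $\cos mt$ and $\sin nt$ by operators of norm $O(\varepsilon_1)$, such that $\mathcal L\mathsf E_m=\sum_{n\ge1}L_{nm}\mathsf O_n$ with
\begin{align}
&\sum_nW(n-m)\,|L_{nm}-\Delta_m\delta_{nm}|\le C\varepsilon_1,\label{La}\\
&\sum_nW(n-m)\,\big|L_{nm}-\sqrt{1+\mu^2}\,\sin(m\alpha-\beta)\,\delta_{nm}\big|\le C/m.\label{Lb}
\end{align}
The column in \eqref{La} has Lipschitz constant at most $C\varepsilon_1m$ in the same norm.
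\end{lemma}

\begin{proof}
Let $h=h_0(t)e^{imt}$, with $m\ge1$ and $h_0$ bounded in a sufficiently high norm. We measure functions in the norm $\sum_nW(n-m)|f_n|$. Real translations are isometries of this norm, and multiplications are bounded uniformly in $m$.

\emph{The supersonic layer.} Let $A_\pm$ solve $\mathsf D_\pm A_\pm=\mathsf e_{\pm\pm}A_\pm$, with $A_\pm=\pm h_0$ at $r=-1$. Put $E_\pm=e^{im(t\mp\alpha(r+1))}$. The functions
\[
A_\pm E_\pm\pm\frac{\mathsf e_{\pm\mp}A_\mp}{2im\alpha}E_\mp
\]
satisfy the equations and the initial conditions up to $O(1/m)$. Hence
\[
Z_\pm|_{r=0}=\pm e^{\phi_\pm(t)}h(t\mp\alpha)+O(1/m),\qquad\phi_\pm(t)=\int_{-1}^0\mathsf e_{\pm\pm}(t\pm\alpha r,r)\,dr .
\]
By the symmetry, $\phi_-(t)=\phi_+(-t)$.

\emph{The subsonic layer.} Put $[\![Z]\!]=\sum W(n-m)(\sup|Z_n|+\langle n\rangle\|Z_n\|_{L^1})$. By \eqref{ellest} and a Neumann series, $[\![Z]\!]\le C$, also with $q+1$ in place of $q$. Therefore $\sum W(n-m)\|Z_n\|_{L^1}\le C/m$, and the modes $n<0$ contribute $O(1/m)$ to $[\![Z]\!]$.

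The function $sZ$ solves the same system with source $Z$ and zero boundary data. So $[\![sZ]\!]\le C/m$, and in particular $Z|_{s=1}=O(1/m)$. For $n\ge0$ we integrate the equation for $Z_+$ downward from $s=1$, which is its decaying direction. This gives $[\![Z_+]\!]\le C\ep^{1/2}[\![Z_+]\!]+C/m$. Thus $Z_++Z_-=-(Z_+-Z_-)+O(1/m)$ at $s=0+$. Combining the two layers,
\[
\mathcal Lh=\tfrac12\big(e^{B_+}h(t-\alpha)-e^{B_-}h(t+\alpha)\big)+O(1/m),\qquad B_\pm=\phi_\pm+\log(1\pm i\mu_*).
\]

\emph{Reduction to constant coefficients.} Let $\beta$ be the mean of $\arctan\mu_*$. Then $B_+-B_-$ has mean $2i\beta$. By \eqref{D1}, the equation
\[
\omega(t+\alpha)-\omega(t-\alpha)=B_+-B_--2i\beta
\]
has a solution with mean zero and $\omega=O(\varepsilon_1)$. In the Lipschitz norms this step loses four derivatives and a factor $\nu^{-2}$. Put
\[
\mathsf c=(1+\mu^2)^{-1/2}e^{B_-+\omega(t+\alpha)+i\beta}=1+O(\varepsilon_1).
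\]
The parities of $\phi_\pm$ and $\mu_*$ give $\omega(-t)=\overline{\omega(t)}$ and $\mathsf c(-t)=\overline{\mathsf c(t)}$. Moreover
\[
\mathcal L(e^{\omega+imt})=-i\sqrt{1+\mu^2}\,\sin(m\alpha-\beta)\,\mathsf c\,e^{imt}+O(1/m).
\]
Take $\mathsf E_m=\operatorname{Re}e^{\omega+imt}$ and $\mathsf O_n=\operatorname{Im}(\mathsf ce^{int})$. The change of basis $\sin nt\mapsto\mathsf O_n$ is $I+O(\varepsilon_1)$ in the algebra of matrices with norm $\sup_m\sum_nW(n-m)|\cdot|$. This proves \eqref{Lb}.

Finally, expand $L_{nm}$ by the Volterra and Neumann series. The first term is $\Delta_m\delta_{nm}$. Every other term contains a factor that is $O(\varepsilon_1)$ in the Lipschitz norms. Varying $\alpha$ in a translation of the mode $n$ costs a factor $|n|\le Cm\langle n-m\rangle$. This gives \eqref{La} and the Lipschitz bound.
\end{proof}

\begin{lemma}\label{Linv}
Assume in addition
\begin{equation}\label{D2}
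|L_{nn}|\ge\nu n^{-3/2}\qquad(n\ge2).
\end{equation}
Let $f_*$ be even and imaginary. Then one can choose a real even $h$ and a real $\dot k$ so that the solution of \eqref{Z}--\eqref{Zbc} has any prescribed real odd jump $[Z_++Z_-]$ and any prescribed value of $\int_{r=-1}h\cos X\,dX$. The solution loses a bounded number of derivatives and a factor $\nu^{-2}$.
\end{lemma}

\begin{proof}
The contribution of $f_*$ can be moved into the prescribed jump. We first take $h=\sum_{m\ge2}h_m\mathsf E_m$, and let $\dot k$ play the role of $h_1$. The first column of $L$ is then replaced by the response to $\dot k=1$, $h=0$, which is $\Delta'(k_0)\mathsf O_1+O(\varepsilon_1)$. So \eqref{D2} also holds for $n=1$.

We claim that, for $j=|n-m|\ge1$,
\begin{equation}\label{prod}
|L_{nn}L_{mm}|\ge c\,\nu^4j^{-3}m^{-3/2}.
\end{equation}
Let $C'$ be a large constant. If $\min(n,m)\le C'j^{3/2}/\nu$, then $n\le Cj^{3/2}/\nu$, and \eqref{prod} follows from \eqref{D2}. Otherwise, \eqref{Lb} and \eqref{D1} give
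\[
|L_{nn}|+|L_{mm}|\ge|\sin j\alpha|-C/\min(n,m)\ge\tfrac12\nu j^{-3/2}.
\]
The smaller of the two is at least $\nu(2jm)^{-3/2}$ by \eqref{D2}. This proves \eqref{prod}.

By \eqref{La} and \eqref{Lb}, the off-diagonal part of column $m$ has norm at most $C\min(\varepsilon_1,1/m)\le C\varepsilon_1^{1/4}m^{-3/4}$. Hence
\[
\sum_{n\ne m}\frac{W(n-m)}{|n-m|^{3/2}}\,\frac{|L_{nm}|}{|L_{nn}L_{mm}|^{1/2}}\le C\varepsilon_1^{1/4}\nu^{-2}=C\ep^{1/10}.
\]
Let $L_0$ be the diagonal part of $L$. Then $|L_0|^{-1/2}L|L_0|^{-1/2}$ is invertible by a Neumann series in the norms $|\cdot|_{\sigma,q'}$ with $0\le q'\le q-2$. Thus $L^{-1}$ loses $3/2$ derivatives and a factor $\nu^{-1}$. The Lipschitz bound follows from $L^{-1}-\tilde L^{-1}=L^{-1}(\tilde L-L)\tilde L^{-1}$.

Finally, $\Delta_1=O(\ep^{1/2})$, so $\mathcal L\mathsf E_1=O(\varepsilon_1)$. By what we have proved, there is a solution with zero jump, $f_*=0$ and $h=\mathsf E_1+O(\varepsilon_1\nu^{-2})$. For this solution $\int h\cos X\,dX$ is close to $\pi$. Adding a multiple of it gives the prescribed value.
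\end{proof}

\begin{proposition}\label{Pinv}
Let $\bu$ be admissible and satisfy \eqref{D1} and \eqref{D2}. For each real $f=(f_1,f_2,f_3)$ with $f_1$ even and $f_2$ odd, there is $\dot\bu$ with
\[
\|\dot\bu\|_{\sigma,1}\le C\nu^{-4}\|f\|_{\sigma,S},\qquad
\|\F'(\bu)\dot\bu-f\|_{\sigma,1}\le C\nu^{-4}\|f\|_{\sigma,S}\|\F(\bu)\|_{\sigma,2}.
\]
\end{proposition}

\begin{proof}
Let $\mathsf Y=y^t\p_t+y^r\p_r$ be a vector field, and let $Z$ solve \eqref{Z}. In the supersonic layer we take the variation
\[
\dot V=Z+\mathsf YV,\qquad\dot X=\mathsf YX,\qquad\dot s=\mathsf Ys .
\]
In the subsonic layer we take $\dot V=Z+(\dot X/X_t)|_{r=0}\,\p_tV$. The equations $\p_sV_\pm+a_\pm\p_XV_\pm=0$ do not depend on the parametrization. So their linearizations hold for this variation.

Next we linearize $\mathsf D_\pm X=a_\pm\mathsf D_\pm s$. This equation says that $dX-a_\pm ds=J_\pm(dt\mp\alpha\,dr)$, where $J_\pm=X_t-a_\pm s_t$ is close to $1$. Commuting $\mathsf D_\pm$ with $\mathsf Y$, we find that its linearization is
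\begin{equation}\label{gauge}
\mathsf D_\pm y_\pm\pm\dot\alpha=J_\pm^{-1}\dot a_\pm\mathsf D_\pm s,\qquad y_\pm=y^t\mp\alpha y^r,
\end{equation}
with $\dot a_\pm$ as in \eqref{Z}. We require $y^r=0$ at $r=-1$ and $y^r=f_1/s_r$ at $r=0$.

On both sides of the interface we then have $\dot V=Z+y^t\p_tV$, up to known multiples of $f_1$. The pressure condition holds identically in $t$, so $y^t$ drops out of its linearization. That linearization therefore has the form \eqref{Zbc}, with $f_*$ a known multiple of $f_1$. Moreover,
\[
\dot\F_1=f_1+y^t\p_t\F_1,\qquad\dot\F_2=-\tfrac12[Z_++Z_-]+y^t\p_t\F_2+c(t)f_1,\qquad\dot\F_3=\frac1\pi\int h\cos X\,dX ,
\]
where $c(t)$ is a known odd function. By Lemma \ref{Linv} we can choose $(h,\dot k)$, independently of $y^t$, so that
\[
\dot\F-f=(y^t\p_t\F_1,\ y^t\p_t\F_2,\ 0).
\]

It remains to solve \eqref{gauge}. If $y_\pm=y(t)$ at $r=-1$, the condition at $r=0$ becomes
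\[
y(t+\alpha)-y(t-\alpha)+2\dot\alpha=\text{a known even function}.
\]
The mean of this equation determines $\dot\alpha$. By \eqref{D1}, the rest determines an odd $y$, with a further factor $\nu^{-2}$. Take $\dot\bu=(\dot V_+|_{r=-1},\dot X|_{r=-1},\dot k,\dot\alpha)$. By uniqueness for the linearizations of \eqref{char} and \eqref{sub}, we have $\dot\F=\F'(\bu)\dot\bu$.
\end{proof}

\subsection{The iteration}
\begin{proof}[Proof of Theorem \ref{T3}]
\emph{Step 1. Convergence.} Let $\sigma_j=\frac12+2^{-j-1}$ and $\mathcal O_{-1}=I$. Suppose that $\bu_j$ is admissible on $\mathcal O_{j-1}$ with $\sigma=\sigma_j$. Let $\mathcal O_j$ be the subset on which $\bu_j$ satisfies \eqref{D1} and \eqref{D2} with $\nu(1+2^{-j})$ in place of $\nu$. On $\mathcal O_j$, apply Proposition \ref{Pinv} with $f=-\F(\bu_j)$ and $\sigma=(\sigma_j+\sigma_{j+1})/2$, and put $\bu_{j+1}=\bu_j+\dot\bu$. With $e_j=\|\F(\bu_j)\|_{\sigma_j,1}$, Cauchy's estimates and \eqref{quad} give
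\[
\|\bu_{j+1}-\bu_j\|_{\sigma_{j+1},S}\le C\nu^{-4}4^{Sj}e_j,\qquad e_{j+1}\le C\nu^{-8}16^{Sj}e_j^2,\qquad e_0\le C\ep .
\]
For small $\ep$, induction gives $\|\bu_{j+1}-\bu_j\|_{\sigma_{j+1},S}\le d_j:=\ep^{\frac34\cdot2^j}$. So all $\bu_j$ are admissible. For $k_0\in\bigcap\mathcal O_j$ they converge to some $\bu$ with
\begin{equation}\label{sol}
\F(\bu)=0,\qquad|\bu-\bu_0|_{1/2,S}\le\ep^{1/2}.
\end{equation}

\emph{Step 2. The excluded parameters.} For each $\bu_j$, the functions $\alpha-\vartheta(k_0)$ and $k-k_0$ have Lipschitz constants $O(\ep^{1/2})$. Since $\vartheta'(k_2)>\vartheta'(2k_1)>0$, the phases $n\alpha$ for $n\ge1$ and $n\alpha-\vartheta(nk)$ for $n\ge2$ have difference quotients in $k_0$ between $cn$ and $Cn$. By Lemma \ref{Lred},
\[
L_{nn}\cos\vartheta(nk)=\sin(n\alpha-\vartheta(nk))+O(\varepsilon_1),
\]
and the error has Lipschitz constant $O(\varepsilon_1n)$. The $n$-th condition in \eqref{D1} or \eqref{D2} can fail only when the corresponding phase is close to one of $O(n)$ multiples of $\pi$. Near each of these it fails on a set of diameter $O(\nu n^{-5/2})$. So at any one step it removes measure $O(\nu n^{-3/2})$.

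The conditions with $n\le4^j$ remove nothing at step $j+1$. To see this, fix $k_0$ and regard $\bu_j,\bu_{j+1}$ as a family on two points at distance $\ep^{-1/2}d_j$. This family is admissible. By Lemma \ref{Lred}, $\sin n\alpha$ and $L_{nn}$ change by at most $Cn\nu^{-2}d_j$. For $n\le4^j$ this is less than $2^{-j-1}\nu n^{-3/2}$. Consequently
\[
\Big|I\setminus\bigcap_j\mathcal O_j\Big|\le C\nu+C\nu\sum_{j\ge0}\sum_{n>4^j}n^{-3/2}\le C\ep^{1/100}.
\]

\emph{Step 3. Conclusion.} Let $\mathcal B$ be the set of $(\ep,k_0)\in(0,\ep_1]\times I$, with $\ep_1$ small, for which \eqref{sol} has no solution. Its complement is closed, because the ball in \eqref{sol} is compact in weaker norms. So $\mathcal B$ is measurable, and $\iint_{\mathcal B}\ep^{-1}\,d\ep\,dk_0<\infty$ by Step 2. For almost every $k_0$ the integral over the section $\{\ep:(\ep,k_0)\in\mathcal B\}$ is therefore finite. The complement $\mathcal E$ of this section in $(0,\ep_1]$ then has density one at $0$.

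For $\ep\in\mathcal E$, the solution is analytic in $t$. It is analytic across each closed layer by the Cauchy--Kovalevskaya theorem. Formula \eqref{back} gives a flow in a straight nozzle of width $h_{\rm e}+h_{\rm h}+O(\ep)$. System \eqref{euler} is invariant under dilations and translations, so a dilation by a factor $1+O(\ep)$ places the flow in the given nozzle. On the interface,
\[
\theta=\tfrac\ep2\big(H(t-\alpha)-H(t+\alpha)\big)=\ep\sin(k_0b)\sin X+O(\ep^{3/2}),
\]
which gives (ii). By the third component of $\F$, the number $\ep$ is the first Fourier cosine coefficient of $\Theta(p)$ along the lower wall. So different values of $\ep$ give different flows.
\end{proof}

\end{document}
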